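# Bellman induction by a shortest counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobronravov, Stolyarov and Zatitskii extended the Bellman function method to functions whose interval averages avoid a non-convex set. Their proof uses a transfinite induction and regularity results for minimal locally concave functions. We give short, self-contained proofs of both of their main theorems that use neither. The proofs also remove one of their five axioms and the continuity assumption on the boundary data.

## 1. Statements and background

Let $\Omega\subset\mathbb R^d$ be non-empty, open and strictly convex, so that $\partial\Omega$ contains no segment. Let $F\subset\Omega$ be closed in $\mathbb R^d$. These are the sets $\Omega_{\mathrm O}$ and $\Omega_{\mathrm I}$ of [1].

Let $K$ be the closure of $\operatorname{conv}F$, and let $K^\circ$ be its interior, which is also the interior of $\operatorname{conv}F$. We call the connected components of the open set $K^\circ\setminus F$ *pockets*. The axioms of [1] are as follows.

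- **(H1)** $\partial K$ contains no ray.
- **(H2)** $K\subset\Omega$.
- **(H3)** $K^\circ\neq\varnothing$, and $K$ and $\overline\Omega$ have the same recession cone.
- **(H4)** The family of pockets is locally finite.
- **(H5)** For every pocket $\omega$, some supporting hyperplane of $K$ contains $\partial\omega\setminus F$.

For a compact interval $J=[a,b]$ with $a<b$, write $\langle u\rangle_J=|J|^{-1}\int_Ju$. A locally integrable function $\psi\colon I\to\partial\Omega$ on an interval $I$ is *admissible* if
$$x_J=x_{a,b}:=\langle\psi\rangle_J\notin F\qquad\text{for every }J=[a,b]\subset I.$$
The points $x_{a,b}$ lie in $\overline\Omega$ and depend continuously on $(a,b)$.

A function $G\colon D\to[-\infty,+\infty]$ is *locally concave* if it is concave on every segment contained in $D$. For $\partial\Omega\subset D$ and $f\colon\partial\Omega\to\mathbb R$, let $\mathfrak B_{D,f}$ be the pointwise infimum of all locally concave functions on $D$ that equal $f$ on $\partial\Omega$.

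**Theorem A.** *Assume (H2) and (H5). If $\psi$ is admissible on $\mathbb R$ and $1$-periodic, then $x_{0,1}\notin K^\circ$.*

**Theorem B.** *Assume (H1), (H2), (H3) and (H5). Let $H$ be either $\operatorname{conv}F$ or $K^\circ$, and put $D=\overline\Omega\setminus H$. Let $f$ be lower semicontinuous and bounded below. If $\psi$ is admissible on $[0,1]$ and $x_{0,1}\in D$, then*
$$\int_0^1f(\psi)\le\mathfrak B_{D,f}(x_{0,1}).$$

Under all five axioms, and with $f$ continuous, these are the two main results of [1] (Theorems 2.4 and 2.9 there). We allow two choices of $H$ because [1] states the inequality with the first choice, but interprets it through the second when $x_{0,1}\in\partial K$.

### Previous work

Inequalities of this kind go back to Vasyunin's splitting lemma [2] and to the sharp John–Nirenberg inequality of Slavin and Vasyunin [3]. Stolyarov and Zatitskiy [4, 5] treated general strictly convex forbidden sets.

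For non-convex $F$, the only proof I know is that of [1]. The main difficulty is that the available splittings of an interval have no uniform bound on their proportions, so repeated splitting need not produce small intervals.

### What is new

| Task | In [1] | Here |
|---|---|---|
| Theorem A, and escape from a pocket | A stopping-time construction, and a separate covering argument based on Zorn's lemma | One first-passage argument (Lemma 1) |
| The induction | Zorn's lemma on closed subsets of $[0,1]$, with a convergence lemma for conditional expectations | One splitting of a shortest counterexample (Step 3) |
| Behaviour at $\partial K$ | An extension theorem for $\mathfrak B$, and a semicontinuity theorem imported from [4] | No regularity is needed, because the splitting is stable under translation (Lemma 2 and Step 2) |

Sections 2–4 contain the whole proof. Beyond elementary convexity [7] and monotone convergence, we use only Lebesgue's differentiation theorem and the fact that an absolutely continuous function maps null sets to null sets. Section 5 is not needed for Theorems A and B. It settles two questions raised in [1].

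Several ideas are borrowed. Splitting is due to Vasyunin, and splitting along a flat piece of $\partial K$ is due to [1]. Statement (1) and Lemmas 1 and 2 below are variants of Remark 2.2 and Lemmas 3.1 and 2.8 of [1], and are proved here from scratch. The first chord in Step 1 follows [5, Lemma 2.4]. The functions $h_n$ in Step 3 are analogues of the minimal function of Cruz-Uribe and Neugebauer [6].

## 2. First passage and Theorem A

Let $\omega$ be a pocket. By (H5), there is an affine function $\ell=\ell_\omega$ with $\ell>0$ on $K^\circ$ and $\ell=0$ on $\partial\omega\setminus F$. The set $\{\ell>0\}\setminus F$ does not meet $\partial\omega$. This gives the following trapping property.

**(T)** *A connected subset of $\{\ell>0\}\setminus F$ that meets $\omega$ is contained in $\omega$.*

**Lemma 1.** *If $\psi$ is admissible on $[a,b]$ and $x_{a,b}\in\omega$, then $\ell(x_{a,t})=0$ for some $t\in(a,b)$.*

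*Proof.* Put $g(t)=\int_a^t\ell(\psi)$. Then
$$g(t)-g(s)=(t-s)\,\ell(x_{s,t})\qquad(s<t).$$
In particular, $g(b)>0$. If the lemma fails, then $g>0$ on $(a,b]$. By (T), the whole curve $\{x_{a,t}:a<t\le b\}$ then lies in $\omega$.

Let $N$ be the null set of non-Lebesgue points of $\psi$. Since $g$ is absolutely continuous, $g(N)$ is null. Choose a level $c\in(0,g(b))\setminus g(N)$, and let $t$ be the first time at which $g(t)=c$.

Then $t$ is a Lebesgue point, and $g(s)<g(t)$ for $a\le s<t$. So the curve $\{x_{s,t}:a\le s<t\}$ lies in $\{\ell>0\}\setminus F$. It starts at $x_{a,t}\in\omega$, and by (T) it stays in $\omega$. Letting $s\uparrow t$ gives $\psi(t)\in K\subset\Omega$, which contradicts $\psi(t)\in\partial\Omega$. ∎

*Proof of Theorem A.* Suppose that $x=x_{0,1}\in K^\circ$. Since $x\notin F$, it lies in a pocket $\omega$. The function $g(t)=\int_0^t\ell_\omega(\psi)$ gains $\ell_\omega(x)>0$ over each period. Hence $g(t)\to+\infty$ as $t\to+\infty$, and $g$ has a last zero $a$. But $x_{a,a+1}=x\in\omega$, so Lemma 1 gives a later zero, a contradiction. ∎

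## 3. A stable splitting

From now on we assume (H1), (H2), (H3) and (H5).

If $d=1$, the averages of $\psi$ form a connected set, so they all lie on one side of any given point of $F$. By differentiation, $\psi$ is constant almost everywhere, and Theorem B is trivial. We therefore assume $d\ge2$.

**The boundary of $K$ is flat off $F$.** Let $x\in\partial K\setminus F$, and let $B$ be an open ball centred at $x$ and disjoint from $F$. The set $B\cap K^\circ$ is convex, so it lies in a single pocket $\omega$. It has $x$ in its closure, so $x\in\partial\omega\setminus F$. Applying (T) to the half-ball $B\cap\{\ell_\omega>0\}$, we obtain
$$\ell_\omega(x)=0,\qquad B\cap K^\circ=B\cap\{\ell_\omega>0\}\subset\omega,\qquad B\cap K=B\cap\{\ell_\omega\ge0\}.\tag{1}$$

It follows that $\operatorname{conv}F=K$. Indeed, through any point of $\partial K$ draw a line inside a supporting hyperplane. By (H1), the line meets $K$ in a compact segment, possibly a point. Its endpoints belong to $F$, since otherwise (1) would allow us to prolong the segment. Thus $H$ is either $K$ or $K^\circ$.

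**Lemma 2.** *Let $\psi$ be admissible on $[a,b]$, and let $x=x_{a,b}\notin K^\circ$. There is $t\in(a,b)$ such that the segment $S=[x_{a,t},x_{t,b}]$ satisfies*
$$(S+y-x)\cap H=\varnothing\quad\text{for all }y\notin H\text{ sufficiently close to }x.\tag{2}$$

*Proof.* We always have $x\in S$. Since $K$ is closed, (2) holds whenever $S\cap K=\varnothing$.

If $x\notin K$, choose an affine function $\ell$ with $\ell(x)=0$ and $\ell>0$ on $K$. If $x\in\partial K$, take $\ell=\ell_\omega$ from (1). Put $g(t)=\int_a^t\ell(\psi)$. Since $g(b)=0$,
$$g(t)=(t-a)\,\ell(x_{a,t})=-(b-t)\,\ell(x_{t,b}).$$

*Suppose that $g(t)=0$ for some $t\in(a,b)$.* Then $\ell=0$ on $S$. If $x\notin K$, this gives $S\cap K=\varnothing$. If $x\in\partial K$ and $y\in B\setminus H$, then $\ell$ equals $\ell(y)$ on $S+y-x$. By (1), this value is negative if $H=K$ and non-positive if $H=K^\circ$. In both cases (2) follows.

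*Suppose that $g$ has no zero in $(a,b)$.* Reversing the interval changes the sign of $g$, so we may assume $g>0$ on $(a,b)$. Take $t$ close to $b$, so that $x_{a,t}$ is close to $x$.

If $x$ were in $\partial K$, then $x_{a,t}\in\omega$ by (1), and Lemma 1 would give a zero of $g$ in $(a,t)$. So $x\notin K$. Now $[x_{a,t},x]$ misses $K$ because it is short, and $[x,x_{t,b}]$ misses $K$ because $\ell\le0$ on it. Hence $S\cap K=\varnothing$. ∎

## 4. Proof of Theorem B

Let $G$ be any locally concave function on $D$ with $G=f$ on $\partial\Omega$. Adding a constant, we may assume $f\ge0$. Set $G=+\infty$ outside $D$, and consider the lower semicontinuous envelope
$$G_*(x)=\sup_{r>0}\ \inf_{|y-x|<r}G(y).$$
Note that $G_*\le G$, and that $G_*=+\infty$ on $K^\circ$. We shall prove that every admissible $\psi$ on $[0,1]$ satisfies
$$\int_0^1f(\psi)\le G_*(x_{0,1}).\tag{3}$$
Theorem B then follows by taking the infimum over $G$.

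### Step 1. Two chords

*We have $G\ge0$ everywhere, and $G_*\ge f$ on $\partial\Omega$.*

Let $y\in D$. At the point of $K$ nearest to $y$, choose a supporting hyperplane $L$ whose translate through $y$ misses $H$. Let $v\ne0$ be parallel to $L$. By (H1), neither $v$ nor $-v$ is a recession direction of $K$. By (H3), the chord $(y+\mathbb Rv)\cap\overline\Omega$ is therefore bounded. It lies in $D$ and ends on $\partial\Omega$, so concavity gives $G(y)\ge0$.

Now let $p\in\partial\Omega$, and take $v\ne0$ parallel to a supporting hyperplane of $\overline\Omega$ at $p$. As $y\to p$ in $\overline\Omega$, the chords $(y+\mathbb Rv)\cap\overline\Omega$ shrink to $p$. Otherwise, in the limit, that hyperplane would contain a segment of $\overline\Omega$, contrary to strict convexity.

By (H2), these chords eventually lie in $D$. Then $G(y)$ is at least the smaller of the values of $f$ at the two ends of the chord. Since $f$ is lower semicontinuous, $G_*(p)\ge f(p)$.

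### Step 2. One splitting

*Every $J\subset[0,1]$ splits into two intervals $J_\pm$ of positive length such that*
$$|J|\,G_*(x_J)\ge|J_-|\,G_*(x_{J_-})+|J_+|\,G_*(x_{J_+}).\tag{4}$$

Write $x=x_J$, $x_\pm=x_{J_\pm}$ and $\alpha_\pm=|J_\pm|/|J|$. If $x\in K^\circ$, the left side of (4) is infinite. If $x\in\partial\Omega$, then $x_\pm=x$ by strict convexity. In these two cases any splitting works.

Otherwise $x\in\Omega\setminus K^\circ$, and we use the splitting from Lemma 2. Fix $\theta\in(0,1)$ and put $z_\pm=x+\theta(x_\pm-x)$. These points lie in $S\cap\Omega$, and $\alpha_-z_-+\alpha_+z_+=x$.

For $y\in D$ close to $x$, the segment $[z_-,z_+]+y-x$ lies in $\Omega$ and, by (2), misses $H$. Hence
$$G(y)\ge\alpha_-G_*(z_-+y-x)+\alpha_+G_*(z_++y-x).$$
This also holds trivially for $y\notin D$. The right side is lower semicontinuous in $y$, so
$$G_*(x)\ge\alpha_-G_*(z_-)+\alpha_+G_*(z_+).$$
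Letting $\theta\uparrow1$ and using lower semicontinuity again gives (4).

### Step 3. A shortest counterexample

For $n\ge1$ and $t\in(0,1)$, put
$$h_n(t)=\min\Big(n,\ \inf\big\{G_*(x_J):\ J\subset[0,1],\ t\in\operatorname{int}J,\ |J|<1/n\big\}\Big).$$
The sets $\{h_n<c\}$ are open, so $h_n$ is measurable. By Step 1, $0\le h_n\le h_{n+1}$. At every Lebesgue point of $\psi$, the lower semicontinuity of $G_*$ and Step 1 give
$$\lim_n h_n(t)\ge G_*(\psi(t))\ge f(\psi(t)).$$

Suppose that (3) fails. By monotone convergence, there are $n$ and $\varepsilon>0$ for which $[0,1]$ is *bad*, where an interval $J\subset[0,1]$ is called bad if
$$\langle h_n\rangle_J\ge G_*(x_J)+\varepsilon.\tag{5}$$

An interval $J$ shorter than $1/n$ is not bad, because $h_n\le\min(n,G_*(x_J))$ in its interior. The left side of (5) is continuous in the endpoints of $J$, and the right side is lower semicontinuous. So the bad intervals form a non-empty compact family, and there is a shortest one, $J$.

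Split $J$ as in Step 2. Neither part is bad, so
$$\int_Jh_n<\sum_\pm|J_\pm|\big(G_*(x_{J_\pm})+\varepsilon\big)\le|J|\big(G_*(x_J)+\varepsilon\big).$$
Thus $J$ is not bad. This contradiction proves (3), and with it Theorem B. ∎

## 5. Two complements

### Arbitrary Borel boundary data

Remark 2.11 of [1] notes that lower semicontinuity of $f$ suffices, and suggests that the continuity assumption is superfluous. It can indeed be dropped entirely.

**Theorem C.** *Theorem B holds for every Borel function $f$ that is bounded below.*

*Proof.* Keep the setting of Section 4. The bound $G\ge0$ did not use semicontinuity of $f$. Put $\widetilde G=G_*$ on $\Omega$ and $\widetilde G=G$ on $\partial\Omega$. We prove (3) with $\widetilde G$ in place of $G_*$.

A non-negative concave function on an open ball is either finite and continuous, or identically $+\infty$. Hence $\widetilde G=G$ on $\overline\Omega\setminus K$.

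Step 2 remains valid for $\widetilde G$. The only change concerns the limit $\theta\uparrow1$ when $x_\pm\in\partial\Omega$. There we use that $G$, being non-negative and concave on the segment near $x_\pm$, is lower semicontinuous along it.

We replace the second chord of Step 1 by the following estimate. If $x=x_J\notin K$ and $r=\operatorname{dist}(x,K)$, then for every $m\ge1$,
$$\big\langle\min(m,f(\psi))\big\rangle_J\le G(x)+\frac mr\,\big\langle|\psi-x|\big\rangle_J.\tag{6}$$

This is clear if $G(x)\ge m$. It is also clear if $x\in\partial\Omega$, because strict convexity then forces $\psi=x$ almost everywhere on $J$.

In the remaining case, $G$ is concave on $\overline\Omega\cap B(x,r)$ and finite at the interior point $x$. So it has an affine majorant $A$ on this set with $A(x)=G(x)<m$. Let $q\in\partial\Omega$ and $\rho=|q-x|/r$. If $\rho<1$, then $f(q)\le A(q)$. If $\rho\ge1$, then $A\ge0$ at the point $x+(q-x)/\rho$, and therefore
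$$A(q)\ge(1-\rho)A(x)\ge(1-\rho)m.$$
In both cases $\min(m,f(q))\le A(q)+m\rho$. Putting $q=\psi(t)$ and averaging over $J$ gives (6).

Now repeat Step 3 with $\widetilde G$, replacing $h_n$ by $\min(h_n,f(\psi))$. Two points need checking.

First, these functions increase to $f(\psi)$ almost everywhere. To see this, let $t$ be a common Lebesgue point of $\psi$ and of all the functions $\min(m,f(\psi))$, $m\in\mathbb N$. As $J$ shrinks to $t$, (6) gives $\liminf\widetilde G(x_J)\ge\min(m,f(\psi(t)))$ for every $m$.

Second, the family of bad intervals is still closed. Let bad intervals $J_k$ converge to $J$, so that $|J|\ge1/n$. If $x_J\in\partial\Omega$, then $\psi$ is constant almost everywhere on $J$. In that case (6) with $m=n$ gives $\langle h_n\rangle_{J_k}\le\widetilde G(x_{J_k})+o(1)$, contradicting the badness of $J_k$. So $x_J\in\Omega$, where $\widetilde G$ is lower semicontinuous, and $J$ is bad.

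The rest of Step 3 is unchanged. ∎

### No condition on the mean is needed for integrability

**Corollary D.** *In the setting of Theorem B, suppose that $f$ has a finite locally concave extension $G$ to $D$. Then $f(\psi)$ is integrable for every admissible $\psi$ on $[0,1]$, even if $x_{0,1}\in K^\circ$.*

*Proof.* Call $J$ *good* if $x_J\notin K^\circ$. For a good interval, $G_*(x_J)<\infty$. This is clear if $x_J\notin K$. If $x_J\in\partial K$, then $G$ is finite and concave, hence bounded above, on a short open segment leaving $x_J$ along an outer normal to $K$. By (3), rescaled to $J$, the function $f(\psi)$ is integrable on every good interval.

Every $a\in[0,1)$ is the left endpoint of a good interval. Indeed, either $[a,1]$ is good, or $x_{a,1}$ lies in a pocket and Lemma 1 provides one. By symmetry, every $a\in(0,1]$ is the right endpoint of a good interval. By compactness, finitely many good intervals cover $[0,1]$. ∎

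The weak version of BMO in [1] corresponds to
$$\Omega=\{x_2>x_1^2\},\qquad F=\{x_1\in\lambda\mathbb Z,\ x_2\ge x_1^2+\varepsilon^2\},\qquad\psi=(\varphi,\varphi^2),$$
where $\lambda,\varepsilon>0$. Admissibility means that $\varphi\in L^2[0,1]$ has variance less than $\varepsilon^2$ on every interval on which its mean belongs to $\lambda\mathbb Z$.

Section 2.4 of [1] exhibits a finite locally concave function on $\overline\Omega\setminus K$ with boundary values $e^{\mu x_1}$ whenever
$$0<\mu<\frac1\lambda\log\frac{\sqrt{\lambda^2+4\varepsilon^2}+\lambda}{\sqrt{\lambda^2+4\varepsilon^2}-\lambda}.$$
This explicit function is the only result of [1] that we use, and we use it only in this example. With it, Corollary D shows that $e^{\mu\varphi}$ is integrable for all such $\varphi$ and $\mu$.

Corollary 1.5 of [1] assumes in addition that the variance of $\varphi$ over $[0,1]$ is less than $\varepsilon^2$, and its authors ask whether that assumption is necessary. The argument above shows that it is not.
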